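\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\def\R{{\mathbb R}}
\def\div{\operatorname{div}}
\def\Def{\operatorname{Def}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cG{{\mathcal G}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cK{{\mathcal K}}
\def\bE{{\mathbb E}}
\def\ts{{\mathfrak t}_{shell}}

\begin{document}
\title[Navier--Stokes and a fluid shell with critical velocity]
{Navier--Stokes equations inside an elastic fluid shell: existence and uniqueness for $H^{1/2}$ velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
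We consider a three-dimensional viscous incompressible fluid enclosed by a massless shell with Willmore bending energy and surface tension. We prove local existence, uniqueness and H\"older dependence on the data for every divergence-free initial velocity in the scaling-critical space $H^{1/2}$ and every embedded initial shell of class $H^{5/2}$. No smallness or compatibility condition is imposed, and uniqueness holds in the class in which solutions are constructed. Data that are close to a ball at rest in the same norms give global solutions.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem statement and background}
Let $\Omega(t)\subset\R^3$ be a bounded domain with boundary $\Gamma(t)$ and outward unit normal $n$. The domain, the velocity $u$ and the pressure $p$ are to be found from
\begin{subequations}\label{NS}
\begin{alignat}{2}
u_t+\nabla_uu-\nu\Delta u&=-\nabla p+f,\quad \div u=0&&\qquad\text{in }\Omega(t),\\
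(\nu\Def u-p\,{\rm Id})n&=\ts&&\qquad\text{on }\Gamma(t),\\
\text{normal velocity of }\Gamma(t)&=u\cdot n&&\qquad\text{on }\Gamma(t),\label{kin}\\
\Omega(0)=\Omega_0,\quad u(0)&=u_0.&&
\end{alignat}
\end{subequations}
Here $\nu>0$ and $\Def u=\nabla u+\nabla u^T$. The traction is minus the first variation of the shell energy:
\[
E_{shell}=\int_{\Gamma(t)}\Big(\frac\sigma2H^2+\gamma\Big)dS,\qquad
\ts=\Big[\sigma\Big(\Delta_gH+\frac12H^3-2HK\Big)-\gamma H\Big]n,
\]
where $\sigma>0$, $\gamma\ge0$, $H=\div n$ is the sum of the principal curvatures and $K$ is their product. By the Gauss--Bonnet theorem, adding a multiple of $\int K\,dS$ to the energy would not change the problem.

This system was solved locally in time by Cheng, Coutand and Shkoller \cite[Theorem 4.1]{CCS}. They start from a smooth shell and assume $[\Def u_0\,n]_{\rm tan}=0$, and their bounds require at least $u_0\in H^{2.5}(\Omega_0)$. For uniqueness they assume $u_0\in H^{5.5}(\Omega_0)\cap H^{7.5}(\partial\Omega_0)$, a shell of class $H^{8.5}$, and a second compatibility condition. (The journal version of \cite{CCS} has a membrane energy depending on the local area ratio. We treat the constant surface tension of the original version.)

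Cheng and Shkoller \cite{CS} went on to Koiter shells. Remond-Tiedrez and Tice \cite{RT} proved global well-posedness and decay for a periodic layer near a flat equilibrium, with general bending energies. For inextensible membranes, local well-posedness is known when inertia is neglected \cite{KL} and when the bulk fluid is absent \cite{WZZ,ALP}; the recent paper \cite{ALP} assumes $H^5$ surfaces and $H^3$ velocities. For shells with mass, Breit, Mensah, Schwarzacher and Su obtained a Serrin-type criterion in the viscoelastic case \cite{BMSS1} and a well-posedness theory in the perfectly elastic case \cite{BMSS2}. Without any surface energy, the free boundary problem near a half-space has been solved in critical Besov spaces by maximal regularity \cite{OS,SW}. We know of no earlier result for \eqref{NS} with velocities in, or near, a critical space.

We prove existence and uniqueness for
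\[
u_0\in H^{1/2}(\Omega_0),\qquad \partial\Omega_0\in H^{5/2},
\]
with no compatibility condition. The velocity space is that of Fujita and Kato \cite{FK}, and it is five derivatives below the uniqueness hypothesis of \cite{CCS}. The initial curvature may be unbounded.

The difficulty is that the coupled system is not parabolic. Linearized waves on a flat shell have exponents close to $-2\nu|\xi|^2\pm i\sqrt\sigma|\xi|^{5/2}$ at high frequency. Accordingly, freezing the coefficients of the bending operator costs half a derivative. Our proof uses this loss in a precise way: a solution with half a derivative more than the energy has traction in $L^2_tH^{-1/2}$, which is what an energy estimate for a \emph{difference} can accept. Applied to the difference between a solution and its tangential translates, that estimate returns the half derivative. Applied to two solutions, it gives uniqueness, with a logarithmic loss that Osgood's lemma tolerates.

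Several ingredients are borrowed. We flatten the domain by Hanzawa's transformation \cite{Ha}, smoothed as in Lannes \cite{La}, and transform the velocity as in Beale \cite{Be}. The corrected energy of Section \ref{s:lin} adapts the usual cross term for damped wave equations \cite{HZ}. Anisotropic critical regularity for the Navier--Stokes equations goes back to Iftimie \cite{If}. The logarithmic argument combines the inequality of Brezis and Gallou\"et \cite{BG} with Yudovich's method \cite{Yu}. The time-differentiated Galerkin scheme and the use of Tychonoff's theorem follow \cite{CCS}.

\subsection{Outline of the paper}
Section \ref{s:form} transfers \eqref{NS} to a fixed domain. Solutions and norms are defined in Section \ref{s:not}, and the results are stated in Section \ref{s:main}. Section \ref{s:pre} estimates the individual terms, and Section \ref{s:lin} solves the linearized problem. Existence and uniqueness are proved in Section \ref{s:fix}, and global existence in Section \ref{s:glob}.

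\section{Formulation on a fixed domain}\label{s:form}
\subsection{Coordinates near the shell}\label{s:chart}
Let $\Omega$ be a smooth bounded domain with boundary $\Gamma$ and outward normal $N$. We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Omega)$ and $H^s(\Gamma)$, and $\nabla_0,\Delta_0$ for the gradient and Laplacian of $\Gamma$. Let $\Xi:\Gamma\times[-\ell,\ell]\to\R^3$ be a smooth embedding with
\[
\Xi(y,0)=y,\qquad \Xi(y,r)\in\Omega\ \text{ for }r<0,\qquad \Xi^*dx=dS\,dr .
\]
The graph $\Gamma_h=\{\Xi(y,h(y))\}$ of a height function $h$ bounds a domain $\Omega_h$. Fix a smooth $\chi:[-\ell,0]\to[0,1]$ with $\chi(0)=1$, $\chi=0$ for $r\le-3\ell/4$ and $|\chi'|\le2/\ell$. With $\Lambda=(1-\Delta_0)^{1/2}$ and $\epsilon_0>0$, set
\[
\psi_h(\cdot,r)=\chi(r)e^{\epsilon_0r\Lambda}h,\qquad
\Phi_h(\Xi(y,r))=\Xi\big(y,r+\psi_h(y,r)\big)\quad(r\le0),
\]
and let $\Phi_h$ be the identity on the rest of $\Omega$. We call $(\Omega,\Xi,\chi,\epsilon_0)$ a \emph{chart}. Its admissible heights form the open set
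\[
\cO=\{h\in H^{5/2}(\Gamma):\ |h|_{L^\infty}<\ell/8,\ \epsilon_0|\Lambda h|_{L^\infty}<1/4\}.
\]
The semigroup $e^{-s\Lambda}$ contracts $L^\infty$, so $|\partial_r\psi_h|\le1/2$ for $h\in\overline\cO$. Hence $\Phi_h:\overline\Omega\to\overline{\Omega_h}$ is a $C^1$ diffeomorphism.

Every bounded domain $\Omega_0$ of class $H^{5/2}\subset C^{1,1/2}$ equals $\Omega_{h_0}$, with $h_0\in\cO$, in some chart. To see this, fix a smooth vector field transversal to $\partial\Omega_0$ and a smooth surface $\Gamma$ that is $C^1$-close to $\partial\Omega_0$. Let $\Xi$ be the flow out of $\Gamma$, with each flow line parametrized by swept volume. The width $\ell$ stays bounded below as $\Gamma\to\partial\Omega_0$, so we can arrange $|h_0|_{L^\infty}<\ell/8$. Then take $\epsilon_0$ small.

The spectral theorem gives $\|\psi_h\|_s\le C|h|_{s-1/2}$ for $s\ge0$. Also, $\Phi_h$ is a smooth function of $(x,\psi_h)$, and $H^3(\Omega)$ multiplies $H^s(\Omega)$ for $0\le s\le3$. Therefore, on bounded subsets of $\cO$,
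\begin{equation}\label{Phi}
\begin{aligned}
&\|\Phi_h-\Phi_{h'}\|_s\le C|h-h'|_{s-1/2},\quad \|\partial_t\Phi_h\|_s\le C|h_t|_{s-1/2}&&(0\le s\le3),\\
&\|\partial_t(\Phi_h-\Phi_{h'})\|_s\le C|h_t-h'_t|_{s-1/2}+C|h_t|_{1/2}|h-h'|_2&&(0\le s\le1).
\end{aligned}
\end{equation}

Suppose that a surface has heights $h$ and $\tilde h$ in two charts. The base points are related by an $H^{5/2}$ diffeomorphism $\vartheta$, which is a smooth function of $(y,h)$. By the chain rule, $(\nabla_0^2\tilde h)\circ\vartheta$ is affine in $\nabla_0^2h$ and $\tilde h_t\circ\vartheta$ is linear in $h_t$, with coefficients smooth in $(y,h,\nabla_0h)$. These coefficients lie in $H^{3/2}(\Gamma)$, which multiplies $H^s(\Gamma)$ for $|s|\le3/2$. Composition with $\vartheta^{\pm1}\in W^{2,4}$ is bounded on $H^s$ for $0\le s\le2$, and depends strongly continuously on $\vartheta$. Thus $h\mapsto\tilde h$ is continuous in $H^{5/2}$, and the classes in \eqref{class} below do not depend on the chart.

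\subsection{The traction in terms of $h$}
In a chart,
\[
E_{shell}(h)=\int_\Gamma\Big[\frac12(b:\nabla_0^2h+b_1)^2+b_2\Big]dS,
\]
where $b,b_1,b_2$ are smooth functions of $(y,h,\nabla_0h)$ and $b=b(h)$ is positive definite on tangent vectors. We identify tensors on $\Gamma$ with their Cartesian components. Since $\Xi$ preserves volume, the normal velocity times the area element of $\Gamma_h$ is $h_t\,dS$. Thus $-\ts\cdot n$ at $\Xi(y,h(y))$ is the $L^2(\Gamma)$-gradient $W(h)$ of $E_{shell}$. Differentiating the energy gives
\begin{equation}\label{W}
\begin{gathered}
W(h)=L_hh+R(h),\qquad R(h)=\div_\Gamma P_1+P_0,\\
\langle L_hk,k'\rangle=\int_\Gamma\big[(b:\nabla_0^2k)(b:\nabla_0^2k')+kk'\big]dS .
\end{gathered}
\end{equation}
Here $P_0,P_1$ are polynomials of degree at most two in $\nabla_0^2h$, with coefficients smooth in $(y,h,\nabla_0h)$.

\subsection{The transformed problem}
Let $V^s=\{v\in H^s(\Omega;\R^3):\div v=0\}$ and $V=V^1$. No boundary condition is imposed. The normal trace $v_N=v\cdot N$ satisfies $|v_N|_{i-1/2}\le C\|v\|_i$ on $V^i$, $i=0,1$. Smooth fields are dense in $V^s$, as one sees from the projection $v\mapsto v-\nabla\Delta_D^{-1}\div v$, where $\Delta_D$ is the Dirichlet Laplacian.

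For a diffeomorphism $\Phi$ defined on $\Omega$, put
\[
J=\det\nabla\Phi,\quad B=J^{-1}\nabla\Phi,\quad M=JB^TB,\quad D_\Phi\phi=\nabla(B\phi)(\nabla\Phi)^{-1}.
\]
The Piola transformation $u\circ\Phi=Bv$ preserves fluxes and the condition of zero divergence. With $\Phi=\Phi_h$ it turns \eqref{kin} into the linear equation $h_t=v_N$. A test field $\varphi\circ\Phi=B\phi$ satisfies
\begin{equation}\label{chain}
(\nabla\varphi)\circ\Phi=D_\Phi\phi,\qquad \varphi_t\circ\Phi=B\phi_t+B_t\phi-(D_\Phi\phi)\Phi_t .
\end{equation}
This leads to the forms
\begin{align*}
\langle A_\Phi v,\phi\rangle&=\frac\nu2\int_\Omega J\,(D_\Phi v+D_\Phi v^T):(D_\Phi\phi+D_\Phi\phi^T)\,dx,\\
\langle Q(\Phi,v),\phi\rangle&=\int_\Omega\Big\{JBv\cdot\big[B_t\phi+(D_\Phi\phi)(Bv-\Phi_t)\big]-M_tv\cdot\phi
+J(f\circ\Phi)\cdot B\phi\Big\}dx .
\end{align*}
For $U=(v,h)$, $\phi\in V$ and a given height $\bar h$, define
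\begin{align*}
\langle\cP_{\bar h}U,\phi\rangle&=\langle v_t,M\phi\rangle+\langle A_\Phi v,\phi\rangle+\langle L_{\bar h}h,\phi_N\rangle\qquad(\Phi=\Phi_{\bar h}),\\
\langle\cG(U),\phi\rangle&=\langle Q(\Phi_h,v),\phi\rangle-\langle R(h),\phi_N\rangle .
\end{align*}
Lemma \ref{l:equiv} will show that \eqref{NS} is equivalent to
\begin{equation}\label{fixed}
\cP_hU=\cG(U)\ \text{ in }V',\qquad h_t=v_N,\qquad U(0)=U_0:=(v_0,h_0).
\end{equation}
The Piola transformation is bounded on $L^2$ and on $H^1$, so $u_0\in H^{1/2}$ corresponds to $v_0\in V^{1/2}$.

\section{Notation and conventions}\label{s:not}
We abbreviate $L^p(0,T;Y)$ to $L^pY$ and $C([0,T];Y)$ to $CY$. The norm of $H^1(\Omega)'$ is $\|\cdot\|_{-1}$. Constants $c,C>0$ may depend on $\nu,\sigma,\gamma$, on the chart, and on an $H^{5/2}$ bound for the heights that occur in coefficients. They do not depend on $T\le1$.

\begin{definition}\label{d:sol}
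A solution of \eqref{NS} on $[0,T]$ is a family of domains $\Omega(t)$ and divergence-free fields $u(t)$, taking the given initial values, with the following properties. The extension of $u$ by zero belongs to $CL^2(\R^3)$. Each time has a neighborhood in $[0,T]$ on which $\Omega(t)=\Omega_{h(t)}$ in one chart, with $h(t)\in\cO$ and
\begin{equation}\label{class}
u\in L^\infty L^2\cap L^2H^1\cap L^4L^6,\quad h\in CH^{5/2}\cap L^2H^{7/2},\quad h_t\in L^\infty L^2\cap L^2H^1 .
\end{equation}
Condition \eqref{kin} holds, and
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\Omega(t)}\Big[\frac\nu2\Def u:\Def\varphi-u\cdot(\varphi_t+\nabla_u\varphi)-f\cdot\varphi\Big]dx\,dt=\int_0^T\langle\ts,\varphi\rangle\,dt
\end{equation}
for all divergence-free $\varphi\in L^\infty H^1(\Omega(t))$ with $\varphi_t\in L^2L^{3/2}(\Omega(t))$ that vanish near $t=0$ and $t=T$.
\end{definition}

Let $X_T$ be the Hilbert space of pairs $U=(v,h)$ with
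\[
v\in L^2V,\qquad v_t\in L^2H^1(\Omega)',\qquad h\in L^2H^{7/2}(\Gamma),\qquad h_t=v_N,
\]
normed by the first three quantities. It embeds in $C(L^2(\Omega)\times H^2(\Gamma))$ \cite{LM}. We set
\[
\|U\|_{(s)}^2=\|v\|_s^2+|h|_{s+2}^2,\qquad
\|U\|_\bE^2=\sup_{[0,T]}\|U\|^2_{(0)}+\int_0^T\|U\|_{(1)}^2dt .
\]

The additional half derivative is measured along six vector fields. In the coordinates $(y,r)$ let $Z_j=\zeta(r)\,N(y)\times e_j$ for $j=1,2,3$, where $\zeta=1$ for $r\ge-\ell/2$ and $\zeta=0$ near $r=-\ell$. The fields $N\times e_j$ span $T\Gamma$ and have zero surface divergence. Let $Z_{3+j}=\frac12\operatorname{curl}(\zeta_0\,e_j\times x)$, where $\zeta_0\in C_c^\infty(\Omega)$ equals $1$ outside $\{r>-\ell/4\}$. The flow $\theta_z$ of each $Z_j$ preserves $\Omega$, its volume, and the area element of $\Gamma$.

For functions, tensor components and the maps $\Phi$, let $\tau_zg=g\circ\theta_z$. For velocities, test fields and functionals, let
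\[
\tau_zv=(\nabla\theta_z)^{-1}v\circ\theta_z,\qquad\langle\tau_zF,\phi\rangle=\langle F,\tau_{-z}\phi\rangle .
\]
Then $\tau_z$ preserves $V$ and $(\tau_zv)_N=\tau_z(v_N)$, so $\tau_z$ acts on $X_T$. With $\delta_z=\tau_z-{\rm Id}$, and suppressing the index $j$, define for any norm $Y$
\[
[g]_{Y,\rho}^2=\sum_{j=1}^6\int_0^\rho\|\delta_zg\|_Y^2\,\frac{dz}{z^2},\qquad [g]_Y=[g]_{Y,1}.
\]
The solution space $Y_T\subset X_T$ and the space $\cF$ of forces are defined by the norms
\[
\|U\|_{Y_T}=\|U\|_\bE+[U]_\bE+\|v_t\|_{L^2H^1(\Omega)'},\qquad
\|F\|_\cF=\|F\|_{L^2V'}+[F]_\cN,
\]
where $\cN=L^2V'+L^{4/3}L^{3/2}$. Finally, put
\begin{gather*}
\lambda(h)=|h|_3+|h|_{W^{2,\infty}},\qquad \mu(U)=\|v\|_{L^6}+|h_t|_{1/2},\\
\kappa(U)=\|\lambda(h)+\mu(U)\|_{L^4(0,T)}+\|h_t\|_{L^2H^1}+[v]_{L^4L^3}.
\end{gather*}
The seminorm $\kappa$ contains no supremum in time, and it will supply the smallness in the fixed-point argument.

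\section{The main theorem}\label{s:main}
\begin{theorem}\label{main}
Let $\nu,\sigma>0$, $\gamma\ge0$ and $f\in L^2_{\rm loc}([0,\infty);H^1(\R^3))$. Let $\Omega_0$ be a bounded domain of class $H^{5/2}$, and let $u_0\in H^{1/2}(\Omega_0)$ be divergence free.
\begin{enumerate}
\item[(a)] Problem \eqref{NS} has a solution on some interval $[0,T]$, $T>0$. In a fixed chart, $T$ and a bound for the norms in \eqref{class} can be chosen uniformly for data in a neighborhood of $U_0$ in $V^{1/2}\times H^{5/2}(\Gamma)$.
\item[(b)] Two solutions with the same data coincide on their common interval of existence. Every solution satisfies
\begin{equation}\label{energy}
\frac d{dt}\Big(\frac12\int_{\Omega(t)}|u|^2dx+E_{shell}\Big)+\frac\nu2\int_{\Omega(t)}|\Def u|^2dx=\int_{\Omega(t)}f\cdot u\,dx .
\end{equation}
\item[(c)] If $U_1,U_2$ are solutions in the same chart on $[0,T]$, then
\[
\|U_1-U_2\|_\bE\le C\|U_1(0)-U_2(0)\|_{(0)}^\alpha .
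\]
For given $\nu,\sigma,\gamma,f,T$ and chart, the constants $C$ and $\alpha>0$ depend only on the norms \eqref{class} of the two solutions.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{global}
Let $f=0$, and fix a chart in which $\Omega$ is a ball. For each $\epsilon>0$ there is $\delta>0$ with the following property. If $|\Omega_0|=|\Omega|$ and $\|U_0\|_{(1/2)}\le\delta$, then the solution exists for all $t\ge0$. Moreover, for every $t$ we have $\|u(t)\|_{L^2}\le\epsilon$, and a translate of $\Gamma(t)$ is a graph $\Gamma_h$ with $|h|_{5/2}\le\epsilon$.
\end{theorem}

\begin{remark}
The solutions of \cite{CCS} have $u\in L^\infty H^2\cap L^2H^3$, $h\in L^2H^{5.5}$ and $h_t\in L^\infty H^2\cap L^2H^{2.5}$, so they satisfy \eqref{class}. By (b), they are unique without the additional hypotheses made there, and they agree with ours.
\end{remark}

\begin{remark}
The half derivative of $u_0$ is propagated in the interior and in the tangential directions: $\sup_t[v(t)]_{L^2}<\infty$. We neither use nor claim a bound in $L^\infty H^{1/2}$ in the normal direction at the shell. We also do not claim that the exponent $5/2$ is optimal.
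\end{remark}

\section{Preliminary results}\label{s:pre}
\subsection{Differences along the flows}
\begin{lemma}\label{l:diff}
For $g,v$ on $\Omega$ and $k$ on $\Gamma$,
\begin{gather}
[g]_{H^s}\le C\|g\|_{s+1/2}\ \ (s\ge0),\qquad [g]_{L^\infty}\le C\|g\|_2,\qquad [k]_{L^\infty}\le C|k|_{3/2},\label{d1}\\
c|k|_{s+1/2}\le|k|_s+[k]_{H^s}\le C|k|_{s+1/2}\quad(s\in\R),\label{d2}\\
\|v\|_{L^6}^2\le C\big(\|v\|_0+[v]_{L^2}\big)\big(\|v\|_1+[v]_{H^1}\big).\label{d3}
\end{gather}
\end{lemma}
\begin{proof}
The operator $\delta_z$ is bounded on $H^s$ and has norm at most $Cz$ from $H^{s+1}$ to $H^s$. So $\|\delta_zg\|_s$ is bounded by the Peetre $K$-functional of this couple at $z$, and $[g]_{H^s}$ is bounded by the norm of $(H^s,H^{s+1})_{1/2,2}=H^{s+1/2}$. In the same way $[g]_{L^\infty}$ is bounded by the norm of $(L^\infty,W^{1,\infty})_{1/2,2}=B^{1/2}_{\infty,2}$, a space which contains $H^{(d+1)/2}$ in dimension $d$. This proves \eqref{d1} and the upper bound in \eqref{d2}.

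For the lower bound write
\[
Z_jk=-Z_j\Big(\frac1z\int_0^z\delta_{z'}k\,dz'\Big)+\frac1z\delta_zk .
\]
This decomposition and Hardy's inequality bound $Z_jk$ in $(H^{s-1},H^s)_{1/2,2}=H^{s-1/2}$ by $C(|k|_s+[k]_{H^s})$. Since the $Z_j$ span $T\Gamma$, \eqref{d2} follows.

In \eqref{d3} the factor $(\nabla\theta_z)^{-1}={\rm Id}+O(z)$ may be ignored. On the collar $\Omega_1=\Gamma\times(-\ell/2,0)$ the first three flows do not depend on $r$. The preceding argument in the scale $L^2_rH^s_y$, applied to $v$ and $\partial_rv$, gives
\[
\|\Lambda^{1/2}v\|_{H^i(\Omega_1)}\le C(\|v\|_i+[v]_{H^i}),\qquad i=0,1 .
\]
Now $H^{1/2}(\Omega_1)\subset H^{1/3}_rH^{1/6}_y$ and $H^{1/3}_rH^{2/3}_y\subset L^6$. Hence $\|v\|_{L^6(\Omega_1)}\le C\|\Lambda^{1/2}v\|_{H^{1/2}(\Omega_1)}$, and interpolation gives \eqref{d3} on $\Omega_1$. Near $\Omega\setminus\Omega_1$ the last three flows are translations for small $z$. There the two factors in \eqref{d3} control the $H^{1/2}$ and $H^{3/2}$ norms, and $H^1\subset L^6$ finishes the proof.
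\end{proof}

\begin{corollary}\label{c:Y}
If $U\in Y_T$, then $(v,h)$ has the regularity \eqref{class}. These norms, as well as $\|U\|_{X_T}$ and $\kappa(U)$, are at most $C\|U\|_{Y_T}$. Closed balls of $Y_T$ are weakly compact in $X_T$.
\end{corollary}
\begin{proof}
Apply \eqref{d2} to $h$ with $s=2,3$ and to $h_t=v_N$ with $s=\pm1/2$, and apply \eqref{d3} to $v$. For $\kappa$, use
\begin{equation}\label{interp}
\lambda(h)^2\le C|h|_{5/2}|h|_{7/2},\qquad|h_t|_{1/2}^2\le C|h_t|_0|h_t|_1,\qquad\|w\|_{L^3}^2\le C\|w\|_0\|w\|_1 .
\end{equation}
In $[U]_\bE$ the supremum in time is inside the $z$-integral. Thus $h\in CH^2$, \eqref{d2} and dominated convergence give $h\in CH^{5/2}$. A closed ball of $Y_T$ is convex and bounded in $X_T$, and it is closed there by Fatou's lemma.
\end{proof}

\subsection{Estimates for the fluid terms}
Let $\Phi,\Phi'$ be maps of the form $\Phi_h\circ\theta_z$, with $0\le z\le1$ and $h$ in a bounded subset of $\cO$. They are bounded in $H^3\subset W^{2,6}$. Let $\|\cdot\|_*$ denote the norm of $W^{1,\infty}\cap W^{2,3}$. By \eqref{d1} and $H^{5/2}\subset W^{2,3}$,
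\begin{equation}\label{star}
[g]_*\le C\|g\|_3 .
\end{equation}

\begin{lemma}\label{l:fluid}
The operators $M^{\pm1}:H^1\to H^1$ and $A_\Phi:H^1\to(H^1)'$ are uniformly bounded, and
\begin{gather}
\|(M-M')\phi\|_1+\|(A_\Phi-A_{\Phi'})\phi\|_{-1}\le C\|\Phi-\Phi'\|_*\|\phi\|_1,\label{f1}\\
\langle A_\Phi\phi,\phi\rangle\ge c\|\phi\|_1^2-C\|\phi\|_0^2 .\label{korn}
\end{gather}
If $w\in H^1(\Omega)'$ annihilates $\nabla(H^2\cap H^1_0)$, then
\begin{equation}\label{f2}
\|w\|_{-1}\le C\|Mw\|_{V'} .
\end{equation}
Let $m=\|v\|_{L^6}+\|v'\|_{L^6}+\|\Phi_t\|_1+\|\Phi'_t\|_1$. Then $\|Q(\Phi,v)\|_{-1}\le C(m^2+\|f\|_{H^1})$, and $Q(\Phi,v)-Q(\Phi',v')=G_1+G_2$ with
\begin{equation}\label{f3}
\begin{aligned}
\|G_1\|_{-1}&\le C(m^2+\|f\|_{H^1})\|\Phi-\Phi'\|_2+Cm\big(\|v-v'\|_{L^3}+\|\Phi_t-\Phi_t'\|_{1/2}\big),\\
\|G_2\|_{L^{3/2}}&\le Cm\|\Phi_t-\Phi'_t\|_1 .
\end{aligned}
\end{equation}
\end{lemma}
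Note that \eqref{f2} applies to elements of $V^0$, and to $v_t(t)$ for a.e.\ $t$ when $U\in X_T$.
\begin{proof}
Let $g$ denote any smooth function of $\nabla\Phi$, so that $D_\Phi\phi=g\nabla\phi+g\nabla^2\Phi\,\phi$. Boundedness and \eqref{f1} follow from $H^1\subset L^6$. For each fixed $\Phi$, \eqref{korn} is Korn's inequality on $\Phi(\Omega)$. Our maps form a precompact set for $\|\cdot\|_*$, and its closure consists of $H^3$ diffeomorphisms. So the constants are uniform by \eqref{f1}.

Given $\xi\in H^1$, solve $\div(M^{-1}(\xi-\nabla\pi))=0$ with $\pi\in H^1_0$. The coefficients are uniformly elliptic and bounded in $W^{1,6}$, so $\|\pi\|_2\le C\|\xi\|_1$. Then $\phi=M^{-1}(\xi-\nabla\pi)$ lies in $V$, $\|\phi\|_1\le C\|\xi\|_1$, and $\langle w,\xi\rangle=\langle w,M\phi\rangle$. This proves \eqref{f2}.

Apart from the force, the integrand of $Q$ is a sum of terms
\[
g\,\nabla\Phi_t\,v\,\phi\qquad\text{and}\qquad g\,v\,w\,D_\Phi\phi,\quad w\in\{v,\Phi_t\}.
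\]
The integral of each is at most $Cm^2\|\phi\|_1$. In the difference we vary one factor at a time. Varying $\nabla\Phi_t$ in the first type of term gives $G_2$. All other contributions go into $G_1$. For these we put the difference of $v$ or $w$ in $L^3$, or else use
\[
\|g-g'\|_{L^6}\le C\|\Phi-\Phi'\|_2,\qquad\|(D_\Phi-D_{\Phi'})\phi\|_{L^{3/2}}\le C\|\Phi-\Phi'\|_2\|\phi\|_1 .
\]
The unvaried factors $\nabla\Phi_t$ and $D_\Phi\phi$ are taken in $L^2$, and $v,w,\phi$ in $L^6$.

For the force, recall that $|f(x)-f(x')|\le C|x-x'|\big({\mathcal M}\nabla f(x)+{\mathcal M}\nabla f(x')\big)$ off a null set, where $\mathcal M$ is the maximal function. Hence $\|f\circ\Phi-f\circ\Phi'\|_0\le C\|f\|_{H^1}\|\Phi-\Phi'\|_{L^\infty}$, which suffices.
\end{proof}

\subsection{Estimates for the shell terms}
\begin{lemma}\label{l:shell}
For $h,h'$ in a bounded subset of $\cO$ and $k\in H^{7/2}(\Gamma)$, we have $|L_hk|_{-1/2}\le C|k|_{7/2}$ and
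\begin{gather}
\langle L_hk,k\rangle\ge c|k|_2^2,\qquad\langle L_hk,-\Delta_0k\rangle\ge c|k|_3^2-C|k|_2^2,\label{s1}\\
|(L_h-L_{h'})k|_{-1/2}\le C|b-b'|_{L^\infty}|k|_{7/2}+C|b-b'|_{3/2}\,\lambda(k),\label{s2}\\
|R(h)-R(0)|_0\le C\big(\lambda(h)+\lambda(h)^2\big),\label{s3}\\
|R(h)-R(h')|_{-1/2}\le C\big(1+\lambda(h)+\lambda(h')\big)|h-h'|_{5/2}.\label{s4}
\end{gather}
Estimate \eqref{s2} holds for the operators \eqref{W} built from any tensors $b,b'$ bounded in $H^{3/2}$.
\end{lemma}
\begin{proof}
The tensor $b$ is uniformly elliptic and bounded in $H^{3/2}\subset W^{1,4}\subset C^{1/2}$. Hence $|k|_2\le C(|b:\nabla_0^2k|_0+|k|_0)$, which is the first part of \eqref{s1}. Let $q=b:\nabla_0^2k$. Since $|\nabla_0b\,\nabla_0^2k|_0\le C|k|_{5/2}$, the same estimate applied to $Z_jk$ gives $|k|_3\le C(|\nabla_0q|_0+|k|_{5/2})$. Commuting $\Delta_0$ with $\nabla_0^2$ and integrating by parts once gives
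\[
\langle L_hk,-\Delta_0k\rangle\ge|\nabla_0q|_0^2-C|k|_{5/2}|k|_3 .
\]
Interpolation completes the proof of \eqref{s1}.

The boundedness of $L_h$ and \eqref{s2} follow from
\[
|gg'|_{3/2}\le C\big(|g|_{L^\infty}|g'|_{3/2}+|g|_{3/2}|g'|_{L^\infty}\big),
\]
with $g=b\otimes b$ or $g=b\otimes b-b'\otimes b'$, and $g'=\nabla_0^2k$.

The space $H^1\cap L^\infty(\Gamma)$ is an algebra containing $H^{3/2}$, and $\nabla_0^2h$ has norm at most $C\lambda(h)$ in it. This bounds $P_i(h)-P_i(0)$ in $H^1$ and proves \eqref{s3}. By the fractional Leibniz rule, the same algebra multiplies $H^{1/2}(\Gamma)$. In $P_i(h)-P_i(h')$, put the factor $\nabla_0^2(h-h')$ in $H^{1/2}$ when it occurs. Otherwise put the difference of the coefficients in $H^{3/2}$, and one factor $\nabla_0^2h$, if there is one, in $H^{1/2}$. At most one second derivative remains, and it is taken in $H^1\cap L^\infty$. This proves \eqref{s4}.
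\end{proof}

\subsection{Equivalence of the formulations}
\begin{lemma}\label{l:equiv}
A solution of \eqref{NS} that lies in one chart on $[0,T]$ gives a solution $U\in X_T$ of \eqref{fixed}. Its $X_T$ norm is controlled by the norms \eqref{class} and $\|f\|_{L^2H^1}$, and \eqref{energy} holds. Conversely, a solution $U\in Y_T$ of \eqref{fixed} with $h(t)\in\cO$ gives a solution of \eqref{NS}.
\end{lemma}
\begin{proof}
By \eqref{Phi}, $\Phi_t\in L^2H^{3/2}$ and
\begin{equation}\label{Mt}
\|M_tw\|_{-1}\le C\|M_t\|_{L^3}\|w\|_0\le C|h_t|_1\|w\|_0 .
\end{equation}
By \eqref{chain}, the test fields in \eqref{weak} correspond exactly to the $\phi\in L^\infty V$ with $\phi_t\in L^2L^{3/2}$ that vanish near $0$ and $T$. Mollifying $\phi$ in time, we see that \eqref{weak} is equivalent to
\[
\frac d{dt}(Mv,\phi)=\langle G,\phi\rangle:=\langle Q(\Phi,v)+M_tv-A_\Phi v,\phi\rangle-\langle W(h),\phi_N\rangle\qquad(\phi\in V).
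\]
Lemmas \ref{l:fluid} and \ref{l:shell}, together with \eqref{interp}, give $G\in L^2V'$. For $t<t'$ we have, in $V'$,
\[
M(t)\big(v(t')-v(t)\big)=\int_t^{t'}\big(G(s)-M_t(s)v(t')\big)ds .
\]
Hence \eqref{f2} and \eqref{Mt} give
\[
\|v(t')-v(t)\|_{-1}\le C\int_t^{t'}\big(\|G\|_{V'}+|h_t|_1\|v\|_{L^\infty L^2}\big)ds,
\]
and so $v_t\in L^2(H^1)'$. Once this is known, $(Mv)_t=Mv_t+M_tv$, and the equivalence with \eqref{fixed} follows in both directions.

To prove \eqref{energy}, test \eqref{fixed} with $v$. Approximating $h$ by smooth functions and using Lemma \ref{l:shell} gives $\langle W(h),h_t\rangle=\frac d{dt}E_{shell}$. With $w=\Phi_t\circ\Phi^{-1}$,
\[
\langle Q(\Phi,v),v\rangle+\frac12(M_tv,v)=\int_{\Omega(t)}\Big[f\cdot u+\frac12\div\big(|u|^2(u-w)\big)\Big]dx .
\]
The last term integrates to zero because $(u-w)\cdot n=0$.
\end{proof}

All terms of \eqref{fixed} lie in $L^2H^1(\Omega)'$, and $\div:H^1\to L^2$ is onto. The pressure is therefore recovered as a Lagrange multiplier in $L^2L^2$.

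\section{The linearized problem}\label{s:lin}
Let $\bar h\in C([0,T];\cO)$ with $\bar h_t\in L^2H^1$ be given. In this section $\cP,\Phi,M,L,b$ are built from $\bar h$, and we study
\begin{equation}\label{lin}
\cP U=F,\qquad U(0)=U^0,\qquad U\in X_T .
\end{equation}

\subsection{The energy estimate}
The physical energy gives no dissipation for $h$. To produce it, let $Sk=\nabla\pi$, where $\Delta\pi=0$ in $\Omega$ and $\partial_N\pi=-\Delta_0k$ on $\Gamma$. Then
\begin{equation}\label{S}
\div Sk=0,\qquad (Sk)_N=-\Delta_0k,\qquad\|Sk\|_i\le C|k|_{i+3/2}\quad(i=-1,0,1).
\end{equation}
For $i=0,1$ this is regularity for the Neumann problem. For $i=-1$, let $\nabla\varrho$ be the gradient part in the Helmholtz decomposition of $\xi\in H^1$. Then
\[
(Sk,\xi)=(\nabla\pi,\nabla\varrho)=-\langle\Delta_0k,\varrho\rangle\le C|k|_{1/2}|\varrho|_{3/2}\le C|k|_{1/2}\|\xi\|_1 .
\]

\begin{lemma}\label{l:energy}
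There is $\epsilon_1>0$ such that, for every $U\in X_T$, the function
\[
\cE=\tfrac12(Mv,v)+\tfrac12\langle Lh,h\rangle+\epsilon_1(Mv,Sh)
\]
is absolutely continuous, is comparable to $\|U\|_{(0)}^2$, and satisfies
\begin{equation}\label{E1}
\cE'+c\|U\|_{(1)}^2\le C(1+|\bar h_t|_1^2)\cE+\langle\cP U,\phi_U\rangle .
\end{equation}
Here $\phi_U=v+\epsilon_1Sh$, and $\|\phi_U\|_i\le C\|U\|_{(i)}$ for $i=0,1$. If $T\le1$ and $\|\bar h_t\|_{L^2H^1}\le1$, then
\begin{equation}\label{E2}
\|U\|_\bE\le C\big(\|U(0)\|_{(0)}+\|\cP U\|_\cN\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Mt} and \eqref{S}, the fields $v$, $Mv$ and $Sh$ lie in $L^2H^1$ and have time derivatives in $L^2(H^1)'$. The function $b:\nabla_0^2h$ lies in $L^2H^{3/2}$. Its time derivative lies in $L^2H^{-3/2}$, because $b_t:\nabla_0^2h\in L^2L^1$. The product rule of \cite{LM} therefore justifies the two identities
\begin{align*}
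\frac12\frac d{dt}\big[(Mv,v)+\langle Lh,h\rangle\big]+\langle A_\Phi v,v\rangle
&=\langle\cP U,v\rangle+\frac12(M_tv,v)\\
&\quad+\int_\Gamma(b_t:\nabla_0^2h)(b:\nabla_0^2h)\,dS,\\
\frac d{dt}(Mv,Sh)+\langle Lh,-\Delta_0h\rangle
&=\langle\cP U,Sh\rangle+(M_tv,Sh)\\
&\quad-\langle A_\Phi v,Sh\rangle+\langle Sv_N,Mv\rangle .
\end{align*}
By \eqref{Mt} and $|\nabla_0^2h|_{L^4}^2\le C|h|_2|h|_3$, the terms containing $M_t$ or $b_t$ are at most $C|\bar h_t|_1\|U\|_{(0)}\|U\|_{(1)}$. By \eqref{S}, the last two terms of the second identity are at most $C\|v\|_1|h|_3+C\|v\|_1^2$. Add $\epsilon_1$ times the second identity to the first. For small $\epsilon_1$, \eqref{korn}, \eqref{s1} and Young's inequality give the comparability and \eqref{E1}.

Finally, $\|\phi_U\|_{L^2H^1\cap L^4L^3}\le C\|U\|_\bE$. Thus $\int_0^T|\langle\cP U,\phi_U\rangle|\,dt\le C\|\cP U\|_\cN\|U\|_\bE$, and Gronwall's inequality gives \eqref{E2}.
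\end{proof}

\subsection{The commutator with the flows}
The forms of Section \ref{s:form} transform naturally under $\theta_z$. Indeed,
\begin{equation}\label{nat}
J_{\Phi\circ\theta_z}=J\circ\theta_z,\qquad B_{\Phi\circ\theta_z}\tau_zv=(Bv)\circ\theta_z,\qquad D_{\Phi\circ\theta_z}\tau_zv=(D_\Phi v)\circ\theta_z .
\end{equation}

\begin{lemma}\label{l:comm}
Let $d_z=z+\|\delta_z\Phi\|_*+|\delta_zb|_{L^\infty}$. For $U\in X_T$ and $0<z\le1$,
\[
\|\cP\tau_zU-\tau_z\cP U\|_{V'}\le Cd_z\big(\|v_t\|_{-1}+\|v\|_1+|h|_{7/2}\big)+C|\delta_zb|_{3/2}\,\lambda(h).
\]
\end{lemma}
\begin{proof}
By \eqref{nat}, $\tau_z\cP U$ is obtained from $\cP\tau_zU$ by replacing $\Phi$ with $\Phi\circ\theta_z$ and $L$ with $\tau_zL\tau_{-z}$. The first change is estimated by \eqref{f1}. For the second, note that $\theta_z$ is $O(z)$-close to the identity in every $C^k$, and that $b$ is bounded in $H^{3/2}$. So $\tau_zL\tau_{-z}$ differs from the operator built from $b\circ\theta_z$ by an operator of norm $O(z)$ from $H^{7/2}$ to $H^{-1/2}$. Now apply \eqref{s2}.
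\end{proof}

By \eqref{d1}, \eqref{d2} and \eqref{star}, at each time
\begin{equation}\label{dz}
\int_0^1d_z^2\,\frac{dz}{z^2}\le C,\qquad[b]_{H^{3/2}}\le C|b|_2\le C(1+|\bar h|_3).
\end{equation}
Given smooth $(v_*,h_*)$ with $\div v_*=0$, we call $U_*(t)=(v_*,h_*+t\,v_{*N})\in Y_T$ its \emph{affine extension}. Lemma \ref{l:comm} bounds $\|\delta_z\cP U_*\|_{V'}$ by $C_*(d_z+|\delta_zb|_{3/2})$, where $C_*$ depends on $(v_*,h_*)$. If $T\le1$ and $\|\bar h\|_{L^4H^3}\le1$, it follows that
\begin{equation}\label{aff}
\|\cP U_*\|_\cF+\kappa(U_*)\le C_*T^{1/4}.
\end{equation}

\subsection{Existence with half a derivative}
\begin{proposition}\label{p:lin}
For each $h_0\in\cO$ there are $\eta\in(0,1)$ and $C_1$ with the following property. Suppose that $T\le\eta$ and that $\bar h\in CH^{5/2}$ satisfies
\begin{equation}\label{small}
\|\bar h-h_0\|_{L^\infty H^{5/2}}+\|\bar h\|_{L^4H^3}+\|\bar h_t\|_{L^2H^1}<\eta .
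\end{equation}
Then for all $U^0\in V^{1/2}\times H^{5/2}$ and $F\in\cF$, problem \eqref{lin} has a unique solution, and
\begin{equation}\label{linest}
\|U\|_{Y_T}\le C_1\big(\|U^0\|_{(1/2)}+\|F\|_\cF\big).
\end{equation}
\end{proposition}
\begin{proof}
Take $\eta$ so small that \eqref{small} implies $\bar h(t)\in\cO$. Uniqueness follows from \eqref{E2}. Write $I=\|U^0\|_{(1/2)}+\|F\|_\cF$.

\smallskip\noindent{\bf Step 1. The estimate for smooth $\bar h$.}
Let $U\in X_T$ solve \eqref{lin}. By \eqref{E2}, $\|U\|_\bE\le CI$. Split $\Phi$ and $b$ into their values at $h_0$ and remainders. The remainders are $O(\eta)$ in $H^3$ and $H^{3/2}$, respectively. Hence
\[
\sup_t\Big(\int_0^\rho d_z^2\,\frac{dz}{z^2}\Big)^{1/2}\le C\eta+\omega(\rho),\qquad
\omega(\rho)=\rho^{1/2}+[\Phi_{h_0}]_{*,\rho}+[b(h_0)]_{L^\infty,\rho},
\]
and $\omega(\rho)\to0$ as $\rho\to0$.

We have $\cP\delta_zU=\delta_zF+(\cP\tau_z-\tau_z\cP)U$. Apply \eqref{E2} to $\delta_zU$, with the commutator measured in $L^2V'$. Square and integrate against $dz/z^2$. Lemma \ref{l:comm}, \eqref{dz} and Fubini's theorem give
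\begin{equation}\label{key}
[U]_{\bE,\rho}\le CI+C(\eta+\omega(\rho))\|U\|_{X_T}+C\big\|(1+|\bar h|_3)\lambda(h)\big\|_{L^2(0,T)} .
\end{equation}
The right side is finite, because $\bar h$ is smooth and $\lambda(h)\le C|h|_{7/2}$. Thus $U\in Y_T$. By Corollary \ref{c:Y}, the last term is then at most $C(T^{1/4}+\eta)\|U\|_{Y_T}$.

Next, $[U]_\bE\le[U]_{\bE,\rho}+C\rho^{-1/2}\|U\|_\bE$. Also, \eqref{f2}, the equation and \eqref{d2} give
\[
\|v_t\|_{L^2(H^1)'}\le C\big(I+\|v\|_{L^2H^1}+\|h\|_{L^2H^{7/2}}\big)\le C\big(I+[U]_\bE\big).
\]
Altogether,
\[
\|U\|_{Y_T}\le C\rho^{-1/2}I+C\big(\eta^{1/4}+\omega(\rho)\big)\|U\|_{Y_T}.
\]
Fixing $\rho$ and $\eta$ small proves \eqref{linest}. No higher norm of $\bar h$ enters $C_1$.

\smallskip\noindent{\bf Step 2. Existence in the smooth case.}
Let $\bar h$ be smooth, let $U^0=0$, and let $F\in C^\infty([0,T];V')$ vanish near $t=0$. In this step only, constants may depend on higher norms of $\bar h$ and $F$. Choose linearly independent smooth fields in $V$ whose span is dense in $V^3$. Seek $v$ in the span of the first $n$ of them, with $v(0)=0$ and $h=\int_0^tv_N\,ds$, and impose \eqref{lin} on that span. This is a linear system of second-order differential equations for $\int_0^tv\,ds$. It has a smooth solution, and $v_t(0)=0$. Differentiating in time and testing with $v_t$ gives
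\begin{multline*}
\frac d{dt}\Big[\frac12(Mv_t,v_t)+\frac12\langle Lh_t,h_t\rangle+\langle L_th,h_t\rangle\Big]+\langle A_\Phi v_t,v_t\rangle\\
=\langle F_t,v_t\rangle-\frac12(M_tv_t,v_t)-\langle(A_\Phi)_tv,v_t\rangle+\frac32\langle L_th_t,h_t\rangle+\langle L_{tt}h,h_t\rangle .
\end{multline*}
We have $\|v(t)\|_1^2\le\int_0^t\|v_t\|_1^2ds$ and $|h(t)|_2^2\le\int_0^t|h_t|_2^2ds$. So Gronwall's inequality bounds $v_t$ in $L^\infty L^2\cap L^2H^1$ and $h_t$ in $L^\infty H^2$, uniformly in $n$. A weak limit satisfies the equation for all smooth $\phi\in V$.

By the Neumann problem, every smooth $k$ of mean zero on $\Gamma$ equals $\phi_N$ for a smooth $\phi\in V$ with $\|\phi\|_1\le C|k|_{1/2}$. Moreover $\langle Lh,1\rangle=\int_\Gamma h\,dS$. The equation therefore gives $Lh\in L^2H^{-1/2}$. Since $L$ is elliptic with smooth coefficients, $h\in L^2H^{7/2}$. Thus $U\in X_T$.

\smallskip\noindent{\bf Step 3. Approximation.}
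Keep $\bar h$ smooth and $U^0=0$. Extend $F\in\cF$ by zero, and convolve it in time with mollifiers supported in $(0,\infty)$. This does not increase $\|F\|_\cF$, and the mollified forces converge in $L^2V'$. Steps 1 and 2 and weak compactness give a solution. For smooth $U^0$, subtract its affine extension and use \eqref{aff}. In each case Step 1 gives \eqref{linest}.

In general, approximate $U^0$ in $V^{1/2}\times H^{5/2}$ by smooth data. Approximate $\bar h$ in the norms of \eqref{small} by smooth functions, using reflection in time and mollification. The corresponding solutions satisfy \eqref{linest}, so a subsequence converges weakly in $X_T$, and the limit satisfies \eqref{linest}. Uniformly in time, $\Phi$ converges in $\|\cdot\|_*$ and $b$ converges in $L^\infty$. By \eqref{f1} we can pass to the limit in the equation for smooth $\phi$, and then for all $\phi\in V$ by density.
\end{proof}

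\section{Fixed-point argument}\label{s:fix}
\subsection{The nonlinear terms}
Since $\int_\Gamma\phi_N\,dS=0$ for $\phi\in V$, a constant can be subtracted from $R$ without changing $\cG$. Let $c_0$ be the $L^2(\Gamma)$ distance from $R(0)=W(0)$ to the constants.

\begin{lemma}\label{l:non}
If $U\in Y_T$ and $h(t)$ stays in a bounded subset of $\cO$, then
\[
\|\cG(U)\|_\cF\le C\big(\kappa(U)^2+T^{1/4}\kappa(U)+c_0T^{1/2}+\|f\|_{L^2H^1}\big).
\]
\end{lemma}
\begin{proof}
By \eqref{d2} with $s=-1/2$, a functional $\phi\mapsto\langle k,\phi_N\rangle$ has $\cF$-norm at most $C\|k\|_{L^2L^2}$. So \eqref{s3} handles $R(h)$.

The $L^2V'$ bound for $Q$ is in Lemma \ref{l:fluid}. By \eqref{nat}, $\tau_zQ(\Phi,v)=Q(\Phi\circ\theta_z,\tau_zv)$. Thus \eqref{f3} applies to $\delta_zQ$, with $m\le C\mu$ and $\mu=\mu(U)$. At each time, \eqref{d1} and \eqref{Phi} give
\[
[\Phi]_{H^2}\le C,\qquad[\Phi_t]_{H^{1/2}}\le C\mu,\qquad[\Phi_t]_{H^1}\le C|h_t|_1 .
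\]
Hence the contribution of $G_1$ to $[Q]_\cN$ is at most
\[
C\big(\|\mu\|_{L^4}^2+\|f\|_{L^2H^1}+\|\mu\|_{L^4}[v]_{L^4L^3}\big).
\]
Since $4/3\le2$, Minkowski's inequality bounds the contribution of $G_2$ by
\[
C\big\|\mu\,[\Phi_t]_{H^1}\big\|_{L^{4/3}}\le C\|\mu\|_{L^4}\|h_t\|_{L^2H^1}.\qedhere
\]
\end{proof}

\subsection{An invariant convex set}\label{s:inv}
Choose a chart with $\Omega_0=\Omega_{h_0}$, $h_0\in\cO$, and take $\eta,C_1$ from Proposition \ref{p:lin}. For small $\epsilon>0$, choose smooth data within $\epsilon^2$ of $U_0$ in $\|\cdot\|_{(1/2)}$. Let $U_*$ be their affine extension, and set
\[
{\mathcal C}_T=\{U\in Y_T:\ \|U-U_*\|_{Y_T}\le\epsilon\}.
\]
This set is convex and weakly compact in $X_T$. Let $\bar U\in{\mathcal C}_T$. If $T$ is small in terms of $\epsilon$ and $U_*$, Corollary \ref{c:Y} and \eqref{aff} give
\[
\kappa(\bar U)+\|\bar h-h_0\|_{L^\infty H^{5/2}}\le C\epsilon,
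\]
with $C$ independent of $\epsilon$ and $U_*$. So \eqref{small} holds for small $\epsilon$.

Define $\Theta(\bar U)=U$ by $\cP_{\bar h}U=\cG(\bar U)$ and $U(0)=U_0$. Apply \eqref{linest} to $U-U_*$, and use Lemma \ref{l:non} and \eqref{aff}. This gives
\[
\|\Theta(\bar U)-U_*\|_{Y_T}\le C\epsilon^2+C_*T^{1/4}+C\|f\|_{L^2(0,T;H^1)} .
\]
Choose first $\epsilon$, then $U_*$, and then $T$, so that the right side is at most $\epsilon$. Then $\Theta$ maps ${\mathcal C}_T$ into itself. The same estimate, and hence the same choices, serve for all data within $\epsilon^2$ of $U_0$.

\subsection{Weak continuity and existence}
Let $\bar U^n\rightharpoonup\bar U$ in $X_T$, with $\bar U^n\in{\mathcal C}_T$. The Aubin--Lions and Arzel\`a--Ascoli theorems give $\bar v^n\to\bar v$ in $L^2L^4$ and $\bar h^n\to\bar h$ in $CH^{9/4}$. Consequently, uniformly in time, $\Phi^n\to\Phi$ in $\|\cdot\|_*$, $b^n\to b$ in $L^\infty$, and $P_i(\bar h^n)\to P_i(\bar h)$ in $L^1$. Also $\Phi^n_t\rightharpoonup\Phi_t$ in $L^2H^1$.

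Each term of $Q$ contains at most one of the weakly convergent factors $\Phi^n_t$, $\nabla\Phi^n_t$, and all other factors converge strongly. Hence $\cG(\bar U^n)\to\cG(\bar U)$ against smooth test fields. As in Step 3 above, every weak limit point $U$ of $\Theta(\bar U^n)$ solves $\cP_{\bar h}U=\cG(\bar U)$ with $U(0)=U_0$. By linear uniqueness, $\Theta(\bar U^n)\rightharpoonup\Theta(\bar U)$.

The weak topology on ${\mathcal C}_T$ is metrizable, so $\Theta$ is weakly continuous. Tychonoff's theorem states that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. A fixed point of $\Theta$ solves \eqref{fixed}. With Lemma \ref{l:equiv}, this proves Theorem \ref{main}(a).

\subsection{Uniqueness and dependence on the data}
Let $U_1,U_2$ be solutions in one chart on $[0,T]$. They need not lie in $Y_T$, but they lie in $X_T$ by Lemma \ref{l:equiv}. By \eqref{class} and \eqref{interp}, the function
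\[
\cK=1+\|f\|_{H^1}^2+\sum_{i=1}^2\Big(\mu(U_i)^4+\lambda(h_i)^4+|\partial_th_i|_1^2+\|\partial_tv_i\|_{-1}^2+\|v_i\|_1^2+|h_i|_{7/2}^2\Big)
\]
is integrable in time. The difference $U=(v,h)=U_1-U_2$ satisfies
\[
\cP_{h_1}U=\cG(U_1)-\cG(U_2)+(\cP_{h_2}-\cP_{h_1})U_2 .
\]
Put $a_i=\|U\|_{(i)}$. Interpolation gives
\[
\|v\|_{L^3}+\|\phi_U\|_{L^3}+|h_t|_0+|h|_{5/2}\le C(a_0a_1)^{1/2},\qquad |h_t|_{1/2}\le Ca_1 .
\]
From \eqref{Phi}, \eqref{f3} and \eqref{s4} we then get
\[
|\langle\cG(U_1)-\cG(U_2),\phi_U\rangle|\le C\cK^{1/2}a_0a_1+C\cK^{1/4}a_0^{1/2}a_1^{3/2}.
\]

The remaining term requires $L^\infty$ bounds for $\nabla(\Phi_{h_1}-\Phi_{h_2})$ and $b(h_1)-b(h_2)$. These functions are $O(a_0)$ in $H^{d/2}$ and bounded in $H^{(d+1)/2}$, where $d=3$ and $d=2$, respectively. Splitting at frequency $\varkappa\ge2$ gives the Brezis--Gallou\"et bound
\[
\|g\|_{L^\infty}\le C(\log\varkappa)^{1/2}\|g\|_{H^{d/2}}+C\varkappa^{-1/2}\|g\|_{H^{(d+1)/2}} .
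\]
Taking $\varkappa=2+a_0^{-2}$, we obtain
\[
\|\Phi_{h_1}-\Phi_{h_2}\|_*+|b(h_1)-b(h_2)|_{L^\infty}\le Ca_0\log^{1/2}(e+1/a_0).
\]
Also $|b(h_1)-b(h_2)|_{3/2}\le C|h|_{5/2}$. Hence, by \eqref{f1} and \eqref{s2},
\[
|\langle(\cP_{h_2}-\cP_{h_1})U_2,\phi_U\rangle|\le C\cK^{1/2}a_0a_1\log^{1/2}(e+1/a_0)+C\cK^{1/4}a_0^{1/2}a_1^{3/2}.
\]

Insert these bounds in \eqref{E1}, with $\bar h=h_1$, and use Young's inequality. With $\cE_*=e(1+\sup\cE)$, we find
\begin{equation}\label{osg}
\cE'+ca_1^2\le C\cK\,\cE\log(\cE_*/\cE).
\end{equation}
The function $s\log(\cE_*/s)$ increases on $(0,\cE_*/e)$. We may therefore replace $\cE$ by $\cE+s$, integrate, and let $s\downarrow0$. The result is
\[
\cE(t)\le\cE_*\big(\cE(0)/\cE_*\big)^{\beta},\qquad\beta=\exp\Big(-C\int_0^T\cK\,dt\Big).
\]
Integrating \eqref{osg} once more bounds $\int_0^Ta_1^2dt$. This proves (c), with $\alpha=\beta/2$.

Now let two solutions have the same data, and let $[0,t_0]$ be the largest interval on which they agree. If both exist beyond $t_0$, then by Section \ref{s:chart} they lie in a common chart for a short time after $t_0$. By (c) they agree there too, which is a contradiction. Together with Lemma \ref{l:equiv}, this proves (b) and completes the proof of Theorem \ref{main}. \qed

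\section{Global existence near a ball}\label{s:glob}
We prove Theorem \ref{global}. On a sphere $W(0)$ is constant, so $c_0=0$. Use Proposition \ref{p:lin} about the height $0$, and take $U_*=0$ in Section \ref{s:inv}. For $\|\bar U\|_{Y_T}\le\epsilon$, with $\epsilon$ and $T$ small, Lemma \ref{l:non} gives
\[
\|\Theta(\bar U)\|_{Y_T}\le C_1\|U_0\|_{(1/2)}+C(\epsilon^2+T^{1/4}\epsilon).
\]
Hence there is $T_0>0$ such that, for every small $\epsilon$, all data with
\begin{equation}\label{restart}
\|U_0\|_{(1/2)}\le\epsilon/(2C_1)
\end{equation}
give a solution on $[0,T_0]$ with $\|U\|_{Y_{T_0}}\le\epsilon$. Then $\|v\|_0+|h|_{5/2}\le C_2\epsilon$ on $[0,T_0]$. The $X_T$ bound also provides a time $t_1\in[T_0/2,T_0]$ at which
\begin{equation}\label{good}
|h|_{5/2}\le C_2\epsilon,\qquad\|v\|_1+|h|_{7/2}\le C_3,\qquad|\Omega_h|=|\Omega| .
\end{equation}
The constants $C_2,C_3$ do not depend on the solution. Volume is conserved because $\int_\Gamma h_t\,dS=0$.

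By the Gauss--Bonnet theorem, the total energy minus that of the ball at rest is
\[
{\mathcal H}=\frac12\int_{\Omega_h}|u|^2dx+\frac\sigma2\int_{\Gamma_h}(H^2-4K)\,dS+\gamma\big(|\Gamma_h|-|\Gamma|\big).
\]
All three terms are nonnegative, the last by the isoperimetric inequality. By \eqref{energy}, $\mathcal H$ does not increase in time.

We claim that there is $\delta'>0$ such that every state with \eqref{good} and ${\mathcal H}\le\delta'$ satisfies \eqref{restart} after a translation. If not, take counterexamples $(v^n,h^n)$ with ${\mathcal H}\to0$. A subsequence of $h^n$ converges in $H^{5/2}$ to some $h^\infty\in H^{7/2}$, and $H^2=4K$ on $\Gamma_{h^\infty}$. This surface is totally umbilic, so it is a round sphere. It encloses the volume $|\Omega|$, and hence equals $\Gamma+x_0$ for some $x_0$. Translate by $-x_0$. By the continuity of the change of chart, the new heights tend to $0$ in $H^{5/2}$. The new velocities are bounded in $H^1$ and tend to $0$ in $L^2$, and therefore in $H^{1/2}$. This contradiction proves the claim.

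Choose $\delta$ so small that the initial data satisfy \eqref{restart} and ${\mathcal H}\le\delta'$. By the claim, after a translation the solution can be restarted at $t_1$ under the same two conditions. Each repetition advances time by at least $T_0/2$. The pieces join to form a solution, since $u$ is continuous in $L^2$ and the surface is continuous in $H^{5/2}$ at the junctions. The solution is thus global, and $\|v\|_0+|h|_{5/2}\le C_2\epsilon$ holds at all times up to translation. Renaming $\epsilon$ completes the proof. \qed

\end{document}
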